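\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\title{A short proof that toric Hilbert schemes can be non-connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pos}{\operatorname{pos}}

\begin{document}

\begin{abstract}
We give a short proof of Santos' theorem that there are 5-dimensional
configurations of 50 and of 26 points whose graphs of triangulations and
toric Hilbert schemes are not connected. The combinatorics comes down to a few
products of quaternions, and the algebraic geometry to Nakayama's lemma.
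Rambau recently found a flaw in the original 26-point example. For its
original coordinates we recover the statement on the Hilbert scheme. The
statement on its graph is proved after an arbitrarily small change of
coordinates, which also puts the points in convex position.
\end{abstract}

\maketitle

\section*{\bf Introduction}

Geometric bistellar flips turn the triangulations of a finite point set into a
graph. For lattice points this graph has an algebraic relative, the toric
Hilbert scheme \cite{PeeSti}, which parametrizes the ideals with the same
multigraded Hilbert function as the toric ideal. Neither needs to be
connected.

For the graph, the first example was given by Santos \cite{San00} in dimension
six. In \cite{San05} he described two much smaller sets $A_{50}$ and $A_{26}$
in dimension five. Later examples include 17 points in dimension six
\cite{San06} and products of two simplices \cite{Liu}.

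For the scheme, the first examples were those of \cite{San05}; see also
\cite{DRS,HPPS} for accounts of $A_{50}$. The proof passes from the graph to
the scheme through Sturmfels' map from ideals to subdivisions
\cite[Chapter 10]{Stu} and two theorems of Maclagan and Thomas \cite{MacTho}.
These say that a certain graph of monomial ideals detects the connectivity of
the scheme, and that it maps to the graph of triangulations.

Here we keep Santos' triangulations, and his idea of freezing the diagonals of
square faces, but we use none of that theory. Each square gives a local
function on the scheme, and each of these functions is a product of two
others. Their common zero set is therefore open as well as closed. The lists
of orbits, simplices and determinants in \cite{San05} are not needed either.
We describe the orientations as Cayley graphs, and we verify the
triangulations by a greedy rule that also shows they are unimodular.
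Section~\ref{sec.general} has the arguments common to both point sets, and
Sections~\ref{sec.50} and~\ref{sec.26} apply them.

To define the sets, identify $\R^4$ with the quaternions and consider the
groups
\[
G_8=\{\pm1,\pm i,\pm j,\pm k\},\qquad
G_{24}=G_8\cup\{\tfrac12(\pm1\pm i\pm j\pm k)\}.
\]
It is classical that they are the vertex sets of a regular cross-polytope and
of a regular 24-cell. Put $q=i+j+k$. For a real number $t\ge0$ define the
following vectors in $\R^4\times\R^2$:
\begin{gather*}
a_0=(0;1,0),\qquad b_0=(0;0,1),\\
a_g=(g;1+t,t),\qquad b_g=(g;t,1+t),\qquad c_g=(gq;1+3t,1+3t).
\end{gather*}
Let
\begin{align*}
\A_{50}(t)&=\{a_0,b_0\}\cup\{a_g,b_g: g\in G_{24}\},\\
\A_{26}(t)&=\{a_0,b_0\}\cup\{a_g,b_g,c_g: g\in G_{8}\}.
\end{align*}
A vector $(z;\alpha,\beta)$ represents the point
$(z,\beta)/(\alpha+\beta)\in\R^5$, and we call $A_{50}(t)$ and $A_{26}(t)$ the
resulting point sets. For $t=0$ these are the point sets and the gradings of
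\cite{San05}. To get the coordinates used there, write $z$ (or $2z$, for 50
points) in the basis $i,k,j,1$ and append $(\beta,\alpha+\beta)$.

\begin{theoremintro}\label{thm.main}
Let $N\in\{26,50\}$ and $t\ge 0$.
\begin{enumerate}
\item If $N=50$ or $t>0$, the graph of triangulations of $A_N(t)$ is not
connected.
\item For every integer $t\ge0$, the toric Hilbert scheme of $\A_N(t)$, over
any field, is not connected.
\item For every $t>0$, the set $A_N(t)$ is in convex position. Hence some
5-polytope with 26 vertices has a non-connected graph of triangulations.
\end{enumerate}
\end{theoremintro}

This contains every assertion of \cite[Theorem 1]{San05} except one:
\emph{we do not prove that the graph of $A_{26}(0)$ is non-connected, and we
do not know whether it is.} The original proof of that assertion is incorrect.
Rambau \cite{Ram} found by computer that Santos' triangulation of $A_{26}(0)$
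can be flipped to a regular one, and that the same search no longer succeeds
on a slightly modified point set. Remark~\ref{rem.flaw} locates the error,
which also affects the original proofs of (2) and (3) for 26 points.
Theorem~\ref{thm.main} restores these two parts as they were stated. Moreover,
$A_{26}(1)$ is a single set of 26 points with all three properties.

The numerical bounds given for $A_{50}$ in \cite{San05} are recovered in
Corollary~\ref{coro.count}.

\section{Triangulations, flips and ideals}\label{sec.general}

Throughout, $\A$ is one of the configurations $\A_N(t)$ and $G$ is its group.
We write $P=\conv(G)$, and $\|\cdot\|$ for the norm with unit ball $P$.

\subsection{Triangulations and flips of vector configurations}

A \emph{triangulation} of $\A$ is a simplicial complex $T$ on $\A$ such that
every vector of the cone $\pos(\A)$ is, in exactly one way, a non-negative
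combination of $\A$ with support in $T$. This is the same as a triangulation
of the point set. We call that combination the \emph{normal form} of the
vector. We say $T$ is \emph{unimodular} if the vectors of
$\Z\A\cap\pos(\A)$ have integral normal forms.

A \emph{face} of $\A$ is the set of its elements annihilated by a linear
functional that is non-negative on $\A$. Triangulations restrict to
triangulations of faces.

Let $Z\subseteq\A$ be minimally dependent, split as $Z^+\cup Z^-$ by the signs
of its dependence, and let $T_\pm=\{X\subseteq Z:Z^\pm\not\subseteq X\}$.
Suppose that $T$ contains $T_+$ and that the maximal simplices of $T_+$ have a
common link $L$. The \emph{flip} on $Z$ replaces the join $T_+*L$ by $T_-*L$
\cite{DRS}. We only use that $Z^-$ disappears, and that every simplex that
disappears contains $Z^-$.

\subsection{Cayley graphs and frozen diagonals}

In each example we will choose a non-empty $S\subset G$ with the following
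property:
\begin{itemize}
\item[$(*)$] every $s\in S$ is a product $s's''$ with $s',s''\in S$, where
$\{1,s',s\}$ is a triangular face of $P$.
\end{itemize}
Draw an \emph{arrow} $g\to gs$ for each $g\in G$ and $s\in S$. A triangular
face $\{u,v,w\}$ of $P$ is \emph{transitive} if $u\to v\to w$ and $u\to w$.
Its \emph{prism} is $\{a_u,a_v,a_w,b_u,b_v,b_w\}$. Left multiplication by $G$
preserves $P$ and the arrows, so $(*)$ says that \emph{every arrow is the side
$u\to w$ of a transitive triangle}.

Over an arrow $u\to w$ lies a square, with relation $a_u+b_w=a_w+b_u$. We call
$\{a_u,b_w\}$ its \emph{forward diagonal}. No triangulation contains both
diagonals. A triangulation is \emph{forward} if it contains all the forward
diagonals. The following is Santos' argument \cite[Section 1]{San05}.

\begin{theorem}\label{thm.graph}
Assume $(*)$, and that the prisms of the transitive triangles are faces of
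$\A$. Then flips take forward triangulations to forward triangulations. If a
forward triangulation exists, the graph of triangulations is not connected.
\end{theorem}

\begin{proof}
Let $u\to v\to w$ be a transitive triangle. Every triangulation restricts to
its prism, so it joins $\{a_u,a_v,a_w\}$ to one of $b_u,b_v,b_w$. The edge
$\{a_u,b_v\}$ rules out $b_u$, and the edge $\{a_v,b_w\}$ rules out $b_v$.
Thus these two edges force the edge $\{a_u,b_w\}$.

Suppose that a flip removes $\{a_u,b_w\}$ from a forward triangulation. Its
endpoints are vertices of the convex hull and cannot disappear, so
$Z^-=\{a_u,b_w\}$. Then no other edge is removed, and the two edges that force
this one survive. This is a contradiction.

Finally, a regular triangulation, given by heights $h$, is not forward.
Otherwise $h(b_v)-h(a_v)$ would strictly decrease along the closed walk
$1\to s\to s^2\to\cdots\to1$.
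\end{proof}

\subsection{An open and closed subset of the toric Hilbert scheme}

Let $t$ be an integer and $K$ a field. Take a polynomial ring $R$ over $K$
with one variable of degree $e$ for each $e\in\A$. Call $x_v$ and $y_v$ the
variables of degrees $a_v$ and $b_v$. The \emph{toric Hilbert scheme} $H$
represents the functor sending a $K$-algebra $B$ to the set of homogeneous
ideals $I\subseteq B\otimes R$ whose quotient is locally free of rank one in
each degree $d\in\N\A$. It exists by \cite[Theorem 1.1]{HaiStu}.

By this definition, $H$ carries a line bundle $\mathcal L_d$ for each
$d\in\N\A$, namely the degree $d$ part of the universal quotient ring. The
monomials of degree $d$ are sections that generate it.

\begin{theorem}\label{thm.scheme}
Assume $(*)$, and that for every transitive triangle
\begin{equation}\label{eq.three}
\text{the only monomials of degree $a_u+a_v+b_w$ are }\
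x_ux_vy_w,\ x_uy_vx_w,\ y_ux_vx_w.
\end{equation}
Then the set $W\subseteq H$ of ideals that contain $x_wy_u$ for every arrow
$u\to w$ is open and closed. If a unimodular forward triangulation exists,
$H$ is not connected.
\end{theorem}

Condition \eqref{eq.three} holds whenever the prism is a face. Indeed, only
the six variables of the prism can then occur, and $u,v,w$ are linearly
independent.

\begin{proof}
The set $W$ is closed, being the zero set of some sections. For an arrow
$u\to w$, the only monomials of degree $a_u+b_w$ are $x_uy_w$ and $x_wy_u$:
multiply by $x_v$ and use \eqref{eq.three}. So $W$ lies in the open set $U$
where none of the sections $x_uy_w$ vanishes. Define regular functions
$r_{uw}$ on $U$ by
\[
x_wy_u=r_{uw}\,x_uy_w.
\]
Their common zero set is $W$. For a transitive triangle put $m=x_ux_vy_w$. On
$U$ we have
\[
x_uy_vx_w=r_{vw}\,m,\qquad
r_{uw}\,m=y_ux_vx_w=r_{uv}\,x_uy_vx_w=r_{uv}r_{vw}\,m.
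\]
By \eqref{eq.three}, $m$ alone then generates its line bundle on $U$. Hence
\[
r_{uw}=r_{uv}\,r_{vw}.
\]
In the local ring at a point of $W$, let $J$ be the ideal generated by the
finitely many $r_{uw}$. It is proper, and $J=J^2$ by $(*)$. Nakayama's lemma
gives $J=0$. So the $r_{uw}$ vanish near that point, and $W$ is open.

Let $T$ be unimodular and forward, and let $I_T$ be spanned by the monomials
whose support is not in $T$. In each degree $d\in\N\A$ exactly one monomial
lies outside $I_T$, the one given by the normal form of $d$. In degree
$a_u+b_w$ it is $x_uy_w$. Thus $I_T\in W$. The toric ideal is a point of $H$
outside $W$, since it contains no monomial.
\end{proof}

That $I_T$ lies on $H$ was observed in \cite[Chapter 10]{Stu}, and ratios of
monomials are the usual local coordinates on $H$ \cite{PeeSti,HaiStu}.
Cid-Ruiz \cite{Cid} also disconnects a (non-toric) Hilbert scheme by
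exhibiting an open and closed locus, which he obtains from semicontinuity of
cohomology.

\subsection{Staircases and the parameter $t$}\label{sub.stairs}

It remains to construct forward triangulations, and we do so for $t=0$. Then
the vectors $a_v$ and $b_v$ span the cone
\[
C=\{(z;\alpha,\beta):\ \alpha,\beta\ge0,\ \|z\|\le\alpha+\beta\}.
\]
Suppose that the boundary of $P$ is triangulated into tetrahedra, with
vertices in $G$, that are bases of the lattice $\Z G\subset\R^4$ spanned by
$G$. Let $\Delta$ be the triangulation of $P$ obtained by coning them to $0$.

For $p=(z;\alpha,\beta)\in C$ there are unique weights $\mu_v\ge0$, whose
support $\sigma(p)$ is a simplex of $\Delta$, with $\sum\mu_vv=z$ and
$\sum\mu_v=\alpha+\beta$. They satisfy $\sum_{v\ne0}\mu_v=\|z\|$, and they are
integers if $p$ lies in $\Lambda=\Z G\times\Z^2=\Z\A$. The non-negative
expressions $p=\sum(\alpha_va_v+\beta_vb_v)$ whose indices form a simplex of
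$\Delta$ are exactly those with
\begin{equation}\label{eq.split}
\alpha_v+\beta_v=\mu_v\ \text{ for all $v$},\qquad \sum\alpha_v=\alpha.
\end{equation}

Now orient each edge of $\Delta$, writing $u\prec w$, with $0\prec g$ for all
$g\in G$. A set of vectors $a_v$, $b_v$ is a \emph{staircase} if:
\begin{itemize}
\item its indices form a simplex of $\Delta$;
\item it contains no pair $\{a_w,b_u\}$ with $u\prec w$; and
\item when it has both $a$'s and $b$'s, $\prec$ orders its indices linearly.
\end{itemize}
Subsets of staircases are staircases. The next lemma is the standard staircase
triangulation of a prism \cite{DRS}.

\begin{lemma}\label{lemma.stairs}
A vector $p\in C$ is a non-negative combination of a staircase if and only if
$\alpha\beta=0$ or $\sigma(p)$ is linearly ordered. The combination is unique,
and it is integral if $p\in\Lambda$.
\end{lemma}

\begin{proof}
Necessity follows from \eqref{eq.split}. If $\alpha\beta=0$, then
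\eqref{eq.split} has a single solution, which uses only $a$'s or only $b$'s.
Suppose $\sigma(p)=\{v_1\prec\dots\prec v_n\}$. A solution avoids the
forbidden pairs exactly when $\alpha$ is spent on the earliest indices, that
is, when
\[
\alpha_{v_1}+\dots+\alpha_{v_r}=\min(\alpha,\ \mu_{v_1}+\dots+\mu_{v_r})
\quad\text{for all $r$}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma.bend}
Let $T$ be a unimodular triangulation of $\A_N(0)$ such that $\|z\|$ is linear
on the cone of each simplex. Then $T$ is a triangulation of $\A_N(t)$ for all
$t\ge0$, and it is unimodular when $t$ is an integer.
\end{lemma}

\begin{proof}
The map $\phi_t(z;\alpha,\beta)=(z;\alpha+t\|z\|,\beta+t\|z\|)$ has inverse
$\phi_{-t}$, sends $\A_N(0)$ to $\A_N(t)$, and is linear on the cones of $T$.
So every vector of $\phi_t(\pos\A_N(0))$ has a unique normal form in
$\A_N(t)$. This set is closed under positive scaling. It is also closed under
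sums, because
\[
\phi_t(p)+\phi_t(p')=\phi_t\bigl(p+p'+t\delta(a_0+b_0)\bigr),\qquad
\delta=\|z\|+\|z'\|-\|z+z'\|\ge0.
\]
Hence it equals $\pos\A_N(t)$. The norm is integral on $\Z G$, so for integer
$t$ the maps $\phi_{\pm t}$ preserve $\Lambda$, and unimodularity is
preserved.
\end{proof}

\section{The set of 50 points, from the Hurwitz units}\label{sec.50}

Let $G=G_{24}$, and let $S$ consist of
\begin{align*}
s_0&=\tfrac12(1+i+j+k),& s_1&=\tfrac12(1+i-j+k),\\
s_2&=\tfrac12(1+i-j-k),& s_3&=\tfrac12(1+i+j-k),
\end{align*}
with indices modulo 4.

\begin{lemma}\label{lemma.50}
The set $S$ satisfies $(*)$, and $\A_{50}(t)$ has a forward triangulation,
which is unimodular when $t$ is an integer.
\end{lemma}

\begin{proof}
The facet $F$ of $P$ with outer normal $1+i$ is the octahedron with axis
$\{1,i\}$ and equator $s_0,s_1,s_2,s_3$. The facets $gF$ have distinct normals
$g(1+i)$, so they are all 24 facets of $P$.

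We compute $s_0s_1=i$ and $s_0s_2=s_3$. The automorphism
$(i,j,k)\mapsto(i,k,-j)$ sends $s_n$ to $s_{n+1}$, so
\begin{equation}\label{eq.products}
s_ns_{n+1}=i,\qquad s_ns_{n+2}=s_{n-1}.
\end{equation}
The second identity gives $(*)$, since $\{1,s_n,s_{n-1}\}$ is a face of $F$.

Cut each $gF$ into the four tetrahedra $g\{1,s_n,s_{n-1},i\}$ around its axis.
They are bases of $\Z G$, because $s_n-s_{n-1}$ and $s_n+s_{n-1}-1-i$ are $j$
and $k$ up to order and sign. This defines $\Delta$.

Put $g\prec gs$ for $s\in S\cup\{i\}$. No edge gets two directions, since
these five elements have positive $i$-coordinate and their inverses do not. By
\eqref{eq.products}, every maximal simplex of $\Delta$ is linearly ordered:
\[
0\prec g\prec gs_n\prec gs_{n-1}\prec gi.
\]
By Lemma~\ref{lemma.stairs} the staircases form a unimodular triangulation of
$\A_{50}(0)$. It contains the forward diagonals, and Lemma~\ref{lemma.bend}
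applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main} for $N=50$]
Let a triangular face of $P$ be cut out by the valid inequality $f\le1$, with
$f$ linear. The functional
\begin{equation}\label{eq.functional}
\alpha+\beta-(1+2t)f(z)
\end{equation}
is zero on its prism and positive on all other $a_v$ and $b_v$. So the prism
is a face, and Theorems~\ref{thm.graph} and~\ref{thm.scheme} give (1) and (2).

The points $a_g$ and $b_g$ are vertices of such prisms, hence of the convex
hull. For $t>0$ the faces $\beta=0$ and $\alpha=0$ are $\{a_0\}$ and
$\{b_0\}$. This gives (3).
\end{proof}

The following refinement is not needed for Theorem~\ref{thm.main}. The count
and the 48 octahedra are taken from \cite{San05}.

\begin{corollary}\label{coro.count}
The graph and the scheme of $\A_{50}(0)$ have at least 13 components, each
containing at least $3^{48}$ unimodular triangulations or monomial ideals,
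respectively. These components of the scheme have dimension at least 96.
\end{corollary}

\begin{proof}
The symmetries of $F$ extend to $P$. They produce 12 different systems of
arrows, since $F$ has six possible sources and two directions for the equator.
The corresponding sets of forward triangulations are pairwise disjoint, and so
are the sets $W$. For a triangulation and an ideal outside all of them, order
$G$ by a generic linear functional. Take as axis of each octahedron its first
and last vertices, and use the staircases.

In each of these 13 triangulations, consider a facet of $P$ with last vertex
$w$. The star of the $a$-copy of its axis is the $a$-copy of the octahedron
joined to $\{a_0,b_w\}$. For the $b$-copy the same holds with $\{a_0,b_0\}$.
Make each of these 48 stars a single cell. The three diagonals of an
octahedron have the same sum. Flips exchange them independently in each cell,
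which gives $3^{48}$ unimodular triangulations.

For each of the 48 octahedra let $m_0,m_1,m_2$ be the monomials of its
diagonals, and choose $\lambda\in\mathbb P^2$. Consider the ideal generated by
all the $\lambda_rm_s-\lambda_sm_r$ and the monomials not supported on a cell.
A cell containing one diagonal contains all three. In a given degree of
$\N\A$, either a single monomial is supported on a cell, or those that are
have the form $m\,m_0^{n_0}m_1^{n_1}m_2^{n_2}$, with the octahedron, $m$ and
$n_0+n_1+n_2$ fixed and no $m_r$ dividing $m$. So the quotient has dimension
one in that degree. This gives an injective morphism
$(\mathbb P^2)^{48}\to H$, whose image contains the ideals of the $3^{48}$
triangulations.
\end{proof}

\section{The set of 26 points, from the quaternion group}\label{sec.26}

Let $G=G_8$ and $S=\{i,j,k\}$. Condition $(*)$ is given by Hamilton's
relations
\[
k=ij,\qquad i=jk,\qquad j=ki.
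\]
Now $\|\cdot\|$ is the $\ell_1$-norm, $\Delta$ is the decomposition of $P$ by
the 16 closed orthants, and we let $\prec$ be given on $G$ by the arrows. We
say that $(z;\alpha,\beta)$ \emph{lies over} an orthant if $z$ belongs to it.

Each of the eight vectors $gq=gi+gj+gk$ has three non-zero coordinates, so it
lies in two orthants. Any two of them are opposite or orthogonal, so they have
opposite signs in some coordinate. Hence \emph{each orthant contains exactly
one $gq$}, and it is spanned by $gS$ and one of $\pm g$. The triangle $gS$ is
a directed cycle, while $g\to gs\to-g$ for all $s\in S$. So \emph{a simplex of
$\Delta$ in this orthant is linearly ordered if and only if it does not
contain $gS$}.

\begin{lemma}\label{lemma.orthant}
Every $p\in\pos\A_{26}(0)$ is a non-negative combination of elements of
$\A_{26}(0)$ lying over a common orthant.
\end{lemma}

\begin{proof}
Write the elements as $e=(z_e;\alpha_e,\beta_e)$. The non-negative expressions
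$p=\sum\lambda_ee$ form a compact set, so one of them has least cost
$\sum\lambda_e\|z_e\|$. Suppose that it uses $e$ and $e'$, and that $z_e$ and
$z_{e'}$ have opposite signs in some coordinate. All elements satisfy
$\|z_e\|\le\alpha_e+\beta_e+1$, so
\[
\|z_e+z_{e'}\|\le\|z_e\|+\|z_{e'}\|-2
\le\alpha_e+\beta_e+\alpha_{e'}+\beta_{e'}.
\]
Thus $e+e'\in C$, and by \eqref{eq.split} it has an expression of cost
$\|z_e+z_{e'}\|$. Using this expression for a small multiple of $e+e'$ lowers
the cost of $p$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma.26}
The configuration $\A_{26}(t)$ has a forward triangulation, which is
unimodular when $t$ is an integer.
\end{lemma}

\begin{proof}
Let $T$ consist of the sets that lie over a common orthant and are formed by a
staircase and at most one $c_g$. It contains the forward diagonals. By
Lemma~\ref{lemma.bend} it is enough to treat $t=0$.

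Let $p=(z;\alpha,\beta)\in\pos(\A)$. Fix an orthant $O$ containing $z$, and
let $gq\in O$. An expression of $p$ over any single orthant has no
cancellation, so it only uses vectors over $O$. Consider the five functionals
\[
\langle z,gi\rangle,\quad\langle z,gj\rangle,\quad\langle z,gk\rangle,
\quad\alpha,\quad\beta.
\]
They are non-negative on the elements of $\A$ over $O$, and all equal 1 on
$c_g$. By Lemma~\ref{lemma.stairs}, a vector of $C$ over $O$ is a non-negative
combination of a staircase if and only if one of the five vanishes on it. That
staircase lies over $O$. So the coefficient of $c_g$ in a normal form of $p$
has to be the least value $\nu$ of the five functionals at $p$.

By Lemma~\ref{lemma.orthant}, $p-\lambda c_g\in C$ for some
$\lambda\in[0,\nu]$. Raising $\lambda$ to $\nu$ keeps this vector in $C$,
because $\|z\|$ drops at rate 3 and $\alpha+\beta$ only at rate 2.
Lemma~\ref{lemma.stairs}, applied to $p-\nu c_g$, now shows that $p$ has
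exactly one normal form. If $p\in\Lambda$ then $\nu$ is an integer, and so are
the other coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main} for $N=26$]
Let $\{u,v,w\}$ be a transitive triangle, and take
$f(z)=\langle z,u+v+w\rangle$ in \eqref{eq.functional}. The triangle is none
of the cycles $gS$, so $f(gq)\le2$. The value of \eqref{eq.functional} at
$c_g$ is therefore at least
\[
2+6t-2(1+2t)=2t.
\]
So for $t>0$ the prism is a face, and Theorems~\ref{thm.graph}
and~\ref{thm.scheme} give (1) and (2).

For (2) with $t=0$ we check \eqref{eq.three} directly. An expression of
$(u+v+w;2,1)$ as a sum of elements of $\A$ that involves $c_g$ must be
$c_g+a_h$, with $h\in G\cup\{0\}$. Both $gq$ and $u+v+w$ have odd coordinate
sum, so $h=0$. Then $\{u,v,w\}=gS$, which is false. Hence only $a$'s and $b$'s
occur. By \eqref{eq.functional} they belong to the prism, and
\eqref{eq.three} follows.

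For (3), the $a$'s and $b$'s are vertices as in Section~\ref{sec.50}. On the
point set, $\langle z,gq\rangle/(\alpha+\beta)$ is a linear function. It
equals $3/(2+6t)$ at $c_g$, and at all other points it is at most $1/(1+2t)$,
which is smaller. So $c_g$ is a vertex too.
\end{proof}

\begin{remark}\label{rem.flaw}
Lemma 3.3(2) of \cite{San05} states that the prisms of the transitive
triangles are faces already for $t=0$. They are not. The triangle
$j\to i\to-1$ is transitive, and for $t=0$
\[
c_1+c_j=(-1+2i+j;\,2,2)=a_j+a_i+b_i+b_{-1}.
\]
This relation invalidates the argument for the graph. It does not affect
Theorem~\ref{thm.scheme}, whose hypothesis concerns only sums of three
vertices of the prism.

We also make no claim to the bound of 17 components announced after the main
theorem of \cite{San05}. It is derived there from all the symmetries of the
cross-polytope, which need not preserve the eight points $c_g$. Exchanging
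$\alpha$ and $\beta$ shows that there are at least three components in each
case of Theorem~\ref{thm.main}.
\end{remark}

\end{document}
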